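\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bt}{\bar\tau}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\textbf{Convergence of Nested Sampling with Markov Chain Moves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nested sampling estimates an integrated likelihood by drawing from the prior truncated at increasing likelihood thresholds. Its theory assumes exact independent draws, whereas in practice they often come from a short Markov chain started at a surviving point. Whether this version converges was left open by Chopin and Robert (2010). We settle the question by viewing the posterior as a mixture of truncated priors and conditioning on the truncation point. For any moves that preserve the truncated priors, nested sampling is consistent and asymptotically Normal as the number of live points grows, with no mixing or smoothness conditions. If the moves have autocorrelation at most $\rho<1/2$, the asymptotic variance is at most $1/(1-2\rho)$ times that of exact sampling. Both the factor and the threshold $1/2$ are sharp. For any fixed number of live points and for standard moves, a logarithmic number of relaxation times per draw reproduces the accuracy of exact sampling, in any dimension.
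\end{abstract}

\noindent\textsc{Keywords}: Integrated Likelihood, MCMC, Nested Sampling, Rare Events, Truncation Mixtures

\section{Introduction}

Bayesian model choice rests on integrated likelihoods, and in the physical sciences these are routinely computed by nested sampling (NS; Skilling 2006, Ashton et al.\ 2022). Let $\pi$ be a prior on a standard Borel space $\Theta$, let $L\ge 0$ be the likelihood, write $\pi(G)=\int G\,d\pi$ and assume $0<Z=\pi(L)<\infty$. To study non-local priors, Rossell and Telesca (2014, Proposition 6) expressed a distribution multiplied by a penalty as a mixture of its truncations, where the latent truncation point has density proportional to the survival function of the penalty. With $L$ in place of the penalty and $h(\lambda)=\pi(L\ge\lambda)$, this reads
\begin{equation}
\frac{L(x)\pi(dx)}{Z}=\int \frac{\I(L(x)\ge\lambda)\,\pi(dx)}{h(\lambda)}\;\frac{h(\lambda)}{Z}\,d\lambda,
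\qquad Z=\int_0^\infty h(\lambda)\,d\lambda .
\label{eq:mix}
\end{equation}
The same identity underlies slice sampling (Damien et al.\ 1999) and NS itself, which estimates $h$. Rossell and Telesca conditioned on the truncation point to obtain a tractable law to sample from. We use this conditioning as a tool of proof.

It is convenient to index truncations by prior mass. We write $L=\ell(\tau)$, where the \emph{depth} $\tau:\Theta\to[0,\infty)$ is standard exponential under $\pi$, and $\ell$ is non-decreasing and right-continuous. If $L$ has a continuous distribution, take $\tau=-\log h(L)$ and discard a null set. Otherwise, first order the points of each plateau by an independent uniform label (Skilling 2006). NS only compares depths, so their values need not be known. Let $A_t=\{\tau\ge t\}$ and $\pi_t=\pi(\cdot\mid A_t)$.

\begin{defn}
A family of moves consists of Markov kernels $K_t$ on $A_t$, $t\ge0$, that are jointly measurable in $(t,x)$ and satisfy $\pi_tK_t=\pi_t$. The moves are exact if $K_t(x,\cdot)=\pi_t$.
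\end{defn}

\noindent\textbf{Algorithm 1. Nested sampling with Markov chain moves}

\noindent Fill $N\ge2$ slots with independent draws from $\pi$, called live points. For $j=1,2,\ldots$
\begin{enumerate}
\item Remove the live point $x_j$ of smallest depth, breaking ties by the smallest slot number. Set $t_j=\tau(x_j)$.
\item Choose a parent $y$ uniformly among the other $N-1$ live points, and refill the empty slot with a draw from $K_{t_j}(y,\cdot)$.
\end{enumerate}
With $w_j=e^{-(j-1)/N}-e^{-j/N}$, the estimate of $\pi(G)$ after $n$ iterations is
\[
\hat Z^{(n)}(G)=\sum_{j\le n}w_jG(x_j)+\frac{e^{-n/N}}{N}\sum_{x\ \mathrm{live}}G(x).
\]
Let $J(t)=\#\{j:t_j<t\}$. Stopping at depth $T$ gives $\hat Z_T(G)=\hat Z^{(J(T))}(G)$, which we set to 0 if $J(T)=\infty$. For $L_T=\min\{L,\ell(T)\}$ and $t_\lambda=-\log h(\lambda)$, the empirical counterpart of (\ref{eq:mix}) is
\begin{equation}
\hat Z_T(L_T)=\int_0^{\ell(T)}e^{-J(t_\lambda)/N}d\lambda,
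\qquad\text{whereas}\qquad \pi(L_T)=\int_0^{\ell(T)}e^{-t_\lambda}d\lambda .
\label{eq:emp}
\end{equation}
The choice $G=\I_{A_T}$ gives the last-particle method for rare events of Guyader et al.\ (2011).

Under exact moves $J$ is a Poisson process of rate $N$ (Guyader et al.\ 2011, Walter 2017). For this case Evans (2007) proved consistency, and Chopin and Robert (2010) proved a central limit theorem and raised the Markov chain case as an open problem. That is the case met in high dimensions (Handley et al.\ 2015, Yallup et al.\ 2026). Later results concern other algorithms or special moves. C\'erou and Guyader (2016) and Salomone et al.\ (2025) analyzed sequential Monte Carlo schemes in which the number of thresholds stays bounded as $N$ grows. C\'erou et al.\ (2019) obtained a central limit theorem with one removal per iteration, when the points are paths of a Markov process and the move resimulates the parent from the time it crosses the threshold. Finite-sample bounds in terms of mixing are available for sequential Monte Carlo (Marion et al.\ 2023), and for slice sampling with inexact moves (Power et al.\ 2024). We know of no convergence proof for Algorithm 1 with general moves. The difficulty is that it uses order $N$ thresholds, each of which depends on the dependent sample built so far.

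We answer the question in two regimes. Section \ref{sec:asym} fixes the moves and lets $N\to\infty$, giving consistency, asymptotic Normality and the exact cost of dependence. Section \ref{sec:finite} fixes $N$ and bounds the number of Markov chain steps needed to match exact sampling. Section \ref{sec:examples} covers common moves. Proofs are collected in the Appendix.

\section{Nested sampling with arbitrary moves}
\label{sec:asym}

A toy case shows what to expect. Suppose that the move copies the parent with probability $\rho$ and is exact otherwise,
\begin{equation}
K_t(x,\cdot)=\rho\,\delta_x+(1-\rho)\,\pi_t .
\label{eq:lazy}
\end{equation}
A live point survives $s$ further units of depth with probability $e^{-s}$, and in that case it grows into about $e^{\rho s}$ copies. Heuristically such points contribute $e^{(2\rho-1)s}$ to the variance, which suggests a change of behavior at $\rho=1/2$. We first show that convergence itself never fails.

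\begin{prop}
For any family of moves, bounded measurable $G$ and fixed $T$, as $N\to\infty$,
\begin{enumerate}[(i)]
\item $J(T)/N=T+O_p(N^{-1/2})$ and $\hat Z_T(G)=\pi(G)+O_p(N^{-1/2})$;
\item $\sup_{n\ge0}|\hat Z^{(n)}(G)-\pi(G)|\stackrel{P}{\longrightarrow}0$.
\end{enumerate}
\label{prop:cons}
\end{prop}

Thus for a bounded likelihood NS is consistent under every stopping rule, even with a single Metropolis step per move. The reason is that the parent is usually unrelated to the point that sets the truncation. Given the truncation point $t$ the parent then has law $\pi_t$, and invariance makes the new point an exact draw. The rare exceptions do affect the variance.

Let $\bt=\min\{\tau,T\}$ and let $f$ be the unique bounded solution of
\begin{equation}
f_t(x)=e^{-\bt(x)}G(x)+\int_t^{\bt(x)}K_sf_s(x)\,ds,\qquad 0\le t\le\bt(x).
\label{eq:volterra}
\end{equation}
It exists and is unique because the $n$th power of the integral operator has supremum norm at most $T^n/n!$. One may read $f_t(x)$ as the expected contribution of a live point $x$ and its future descendants.

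\begin{prop}
Under the conditions of Proposition \ref{prop:cons}, $\sqrt N\{\hat Z_T(G)-\pi(G)\}$ converges in distribution to a centered Normal with variance
\[
\sigma^2(G)=\Var_{\pi}(f_0)+\int_0^T\Var_{\pi_t}(f_t)\,dt .
\]
\label{prop:clt}
\end{prop}

\begin{cor}
For any family of moves, the following converge to centered Normal laws.
\begin{enumerate}[(i)]
\item $\sqrt N\{\sum_{j\le\lceil NT\rceil}w_jL(x_j)-\pi(L\,\I(\tau<T))\}$, with variance $\sigma^2(L_T)$, if $\ell$ is continuous at $T>0$.
\item $\sqrt N\{\hat Z_T(L\phi)/\hat Z_T(L)-\bar\phi\}$, with variance $\sigma^2(L(\phi-\bar\phi))/Z^2$, if $L$ and $\phi$ are bounded and $\bar\phi$ is the posterior mean of $\phi$.
\end{enumerate}
\label{cor:cr}
\end{cor}

Part (i) concerns the estimator of Chopin and Robert (2010), and removes both their exact sampling and their differentiability assumptions. Denote by $\sigma_0^2(G)$ the variance under exact moves. By (\ref{eq:emp}) and the Poisson property, $\sigma_0^2(L_T)/\pi(L_T)^2=E\min\{t_\lambda,t_{\lambda'}\}$, where $\lambda,\lambda'$ are independent truncation points with density proportional to $h$ on $(0,\ell(T))$. The next result measures how far error bars based on $\sigma_0^2$ can be trusted.

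\begin{prop}
Let $\varphi_t=f_t-\pi_t(f_t)$.
\begin{enumerate}[(i)]
\item $\sigma^2(G)=\sigma_0^2(G)+2\int_0^T\pi_t(\varphi_tK_t\varphi_t)\,dt$. In particular, $\sigma^2(G)\ge\sigma_0^2(G)$ if the $K_t$ are positive semi-definite.
\item Suppose that $\pi_t(\varphi K_t\varphi)\le\rho\,\pi_t(\varphi^2)$ for all $t\le T$ and all bounded $\varphi$ with $\pi_t(\varphi)=0$, where $0\le\rho<1/2$. Then, for every bounded $G$,
\[
\sigma^2(G)\le\frac{\sigma_0^2(G)}{1-2\rho}.
\]
\item For the moves (\ref{eq:lazy}) and $G=e^T\I_{A_T}$ we have $\sigma_0^2(G)=T$ and
\[
\sigma^2(G)=\frac{T}{1-2\rho}+\frac{2\rho\,(e^{(2\rho-1)T}-1)}{(1-2\rho)^2}\quad\text{if }\rho\ne\tfrac12,
\qquad \sigma^2(G)=T+\frac{T^2}{2}\quad\text{if }\rho=\tfrac12 .
\]
\end{enumerate}
\label{prop:var}
\end{prop}

The factor in (ii) does not depend on the dimension, the depth or the integrand, and reversibility is not needed. By (iii) it is attained as $T\to\infty$, no finite factor holds at $\rho=1/2$, and above $1/2$ the variance can grow exponentially in $T$. The threshold resembles that of Friedman's urn (Freedman 1965).

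\section{Nested sampling with a fixed number of live points}
\label{sec:finite}

The limits above hold for fixed $T$, and our proofs need $N$ to be at least exponentially large in $T$. We now give a guarantee for all $N$ and $T$.

\subsection{Equivalence between Markov chain and exact moves}

If $K_t(x,\cdot)$ were very close to $\pi_t$ in total variation, each move could simply be coupled with an exact draw. That asks the chain to forget a fixed starting point, which can take far longer than its relaxation time and may never happen in infinite dimensions. We only need a small strong mixing coefficient,
\[
\alpha=\sup_{t\le T}\ \sup_{B,B'\subset A_t}\Big|\int_B K_t(x,B')\,\pi_t(dx)-\pi_t(B)\pi_t(B')\Big| ,
\]
together with a compatibility property across truncations.

\begin{defn}
A family of moves $P_t$ is nested if $P_s(x,B)\le P_t(x,B)$ whenever $s\le t$, $x\in A_t$ and $B\subset A_t$.
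\end{defn}

\begin{prop}
Let $K_t=P_t^m$ for a nested family $P_t$. Fix integers $N\ge2$ and $T\ge1$, a number $0<\epsilon<1/32$, and a measurable partition of $\Theta$ into $\kappa$ sets. Suppose that
\begin{equation}
\kappa^2m^2\alpha\le\Big(\frac{\epsilon}{NT}\Big)^{20}.
\label{eq:alpha}
\end{equation}
Then Algorithm 1 can be coupled with a run using exact moves, with output $(x_j^*)$ and $J^*$, so that with probability at least $1-32\epsilon$
\[
J(T)=J^*(T),\qquad \sup_{t\le T}|J(t)-J^*(t)|\le1,
\]
and $x_j,x_j^*$ lie in the same set of the partition for every $j\le J(T)$.
\label{prop:finite}
\end{prop}

The live points may remain far from independent in total variation. The proposition says that this dependence is invisible in the quantities that NS reports.

\subsection{Error in the integrated likelihood}

\begin{cor}
Let $P_t,N,T,\epsilon$ be as in Proposition \ref{prop:finite}. Suppose that, for all $t\le T$, $P_t$ has norm at most $1-\gamma<1$ on the mean-zero functions in $L^2(\pi_t)$. If
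\[
m\ge\frac{40}{\gamma}\log\frac{2NT}{\epsilon\gamma},
\]
then with probability at least $1-33\epsilon$ we have $J(T)\le NT+\sqrt{NT/\epsilon}$ and
\[
|\log\hat Z_T(L_T)-\log\pi(L_T)|\le\sqrt{\frac{T}{N\epsilon}}+\frac1N .
\]
\label{cor:gap}
\end{cor}

The remaining bias $1-\pi(L_T)/Z$ is at most the posterior probability of $A_T$. At a fixed confidence level, error $\eta\le 1$ therefore costs order $T^2/(\gamma\eta^2)$ Markov chain steps, up to a logarithm. The order $1/\gamma$ of $m$ cannot be reduced without inflating the variance. Indeed, (\ref{eq:lazy}) with $\rho=1-\gamma$ is nested, its $m$th power has the same form with $\rho=(1-\gamma)^m$, and Proposition \ref{prop:var}(iii) applies.

\section{Examples}
\label{sec:examples}

\subsection{Metropolis and elliptical slice moves}

Let $Q$ be reversible with respect to the prior, and reject its proposals when they leave $A_t$. Then $P_t(x,B)=Q(x,B)+Q(x,A_t^c)\I_B(x)$ for $B\subset A_t$, so the family is nested. This covers constrained random walk Metropolis, and autoregressive proposals for Gaussian process priors.

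The elliptical slice move (Murray et al.\ 2010) shrinks a bracket until a proposal falls in $A_t$. If the first proposal to fall in $A_s$ lies in $A_t\subset A_s$, it is also the first to fall in $A_t$. Hence this family is nested too.

\subsection{Gibbs and hit-and-run moves}

These moves choose a random line through the current point and sample the prior along it, truncated to $A_t$. Raising $t$ only decreases the normalizing constant, so they are nested. Suppose that the prior is uniform on a convex body in $\mathbb R^d$, and that each $A_t$, $t\le T$, is convex with diameter at most $D$ times its inradius. Hit-and-run on such a set has conductance at least $c/(dD)$ for a universal $c>0$ (Lov\'asz and Vempala 2006). It is an average of orthogonal projections, so Cheeger's inequality (Lawler and Sokal 1988) gives Corollary \ref{cor:gap} with $\gamma$ of order $(dD)^{-2}$.

\section{Discussion}

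Invariance of the truncated priors is all that NS needs in order to converge at the usual Monte Carlo rate. Mixing governs the variance, and Proposition \ref{prop:var} gives a concrete target. Autocorrelations below $1/4$ inflate asymptotic standard errors by at most $\sqrt2$, whereas autocorrelations above $1/2$ can inflate them exponentially in the depth.

Some questions remain. Our moves may depend on the threshold and on an independent pilot run, but not on statistics of the current live points, which several implementations use for tuning. We have not optimized the exponent in (\ref{eq:alpha}), and we do not know whether the logarithm in Corollary \ref{cor:gap} is necessary.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:cons}}

We need three lemmas. Constants $C$ may depend on $T$ and on the order of a moment, but not on $N$.

The \emph{thread} $\xi_i$ is the sequence of points that occupy slot $i$, up to and including the first one in $A_T$ (see Higson et al.\ 2018 for threads under exact moves). For a thread $\xi$, let $\cD(\xi)$ list its depths below $T$ with multiplicity, and let $\xi(s)$ be its first point in $A_s$. An \emph{exact thread} starts from $\pi$ and moves from $x$ to a draw from $\pi_{\tau(x)}$. For such a thread $\cD(\xi)$ is a unit-rate Poisson process on $[0,T)$, $\xi(s)\sim\pi_s$, and the mean measure of its points is
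\begin{equation}
\pi+\int_0^T\pi_s\,ds=e^{\bt}\pi .
\label{eq:mean}
\end{equation}

We first describe a thread whose parents are all unrelated. This adapts the interaction trees of Graham and M\'el\'eard (1997). In our setting the jump times are determined by the states, and no bound on the jump rate is available in advance. Define a recursive procedure.
\begin{quote}
$\Run(t)$: Draw $x\sim\pi$. While $s=\tau(x)<t$, obtain $y$ from an independent call $\Run(s)$ and replace $x$ by a draw from $K_s(y,\cdot)$. Return $x$.
\end{quote}

\begin{lemma}
For $t\le T$, $\Run(t)$ halts almost surely and returns a draw from $\pi_t$. The successive values of $x$ in $\Run(T)$ form an exact thread. The total number of calls has moments of all orders, bounded uniformly in $t\le T$. The moment bounds also hold uniformly over any fixed initial value of $x$.
\label{lem:run}
\end{lemma}

\begin{proof}
Let $\Run_n$ be the version that aborts when more than $n$ calls would be open at once, so that $\Run_0$ aborts immediately. Let $\nu_t^n$ be the sub-probability law of its output and $S_n(t)$ its number of calls.

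Suppose that $\nu_s^n\le\pi_s$ for all $s$, as holds for $n=0$. In $\Run_{n+1}(t)$, given the past and the truncation point $s$, the next point has sub-probability law $\nu_s^nK_s\le\pi_s$. The law of each initial segment of points is thus dominated by that of an exact thread. In particular $\nu_t^{n+1}\le\pi_t$, which completes the induction, and the $a$th depth has density at most $s^{a-1}/(a-1)!$.

Write $S_{n+1}(t)=1+\sum_aS^{(a)}$, where $S^{(a)}$ counts the calls made to find the $a$th parent. Given the past and the $a$th depth $s$, it is distributed as $S_n(s)$. For $p\ge1$, Jensen's inequality with weights proportional to $a^{-2}$ gives
\begin{equation}
\Big(1+\sum_aS^{(a)}\Big)^p\le C+C\sum_aa^{2p}(S^{(a)})^p .
\label{eq:jensen}
\end{equation}
Since $\sum_aa^{2p}T^{a-1}/(a-1)!<\infty$, we obtain $ES_{n+1}(t)^p\le C+C\int_0^tES_n(s)^pds$. Hence $ES_n(t)^p\le Ce^{Ct}$ for all $n$.

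As $n\to\infty$, $S_n(t)$ increases to the number of calls of $\Run(t)$, which therefore satisfies the same bound. So $\Run(t)$ halts, and the dominations above become equalities. From a fixed initial point, the depths after the first one form a unit-rate Poisson process, and (\ref{eq:jensen}) gives the last claim.
\end{proof}

To relate this to Algorithm 1, give each slot $i$ an independent input $\omega_i$. It consists of the initial point, a sequence of independent parent labels uniform on the other slots, and a sequence of uniform variables that drive the moves. The $a$th replacement in slot $i$ uses its $a$th label and its $a$th uniform.

Give a point $x$ in slot $i$ the key $(\tau(x),i)$, ordered lexicographically. Points are removed in order of their keys. Hence, when $x$ is removed, slot $k\neq i$ holds the first point of its thread whose key exceeds that of $x$.

We can therefore compute $\xi_i$ by an \emph{exploration}, which extends the thread until it reaches $A_T$. To extend a thread past its last point $x$, read its next label $k$. We call this a \emph{step}. If necessary, extend thread $k$ by the same rule until it contains a key larger than that of $x$. Then take the first such point as the parent and apply the move. All computed points are stored. Keys strictly decrease along pending requests, so a thread waiting for a parent is never asked to extend.

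Explored points obey the same recursion as those of Algorithm 1. If the exploration of every slot halts, induction on the iteration shows that the explored threads are the $\xi_i$ and that $J(T)<\infty$.

Explore $q\le3$ distinct slots one after another. A step is a \emph{collision} if its label is one of these slots or has been read before. Let $M_r$ be the number of steps up to the $r$th collision or the end of the exploration, whichever comes first.

\begin{lemma}
\begin{enumerate}[(i)]
\item The exploration can be coupled with $q$ independent executions of $\Run(T)$ so that they agree until the first collision.
\item $\sup_NEM_r^p<\infty$ for all $r$ and $p$.
\item A collision occurs with probability $O(N^{-1})$, and eight or more occur with probability $O(N^{-4})$.
\end{enumerate}
\label{lem:explore}
\end{lemma}

\begin{proof}
From any state of the exploration, define its \emph{free continuation} by answering each further step with an independent call $\Run(s)$, where $s$ is the depth of the point being replaced. A step that is not a collision opens a slot whose input is unread. The search in that slot follows the rules of $\Run(s)$, except that it compares keys rather than depths. This difference matters only if a call $\Run(s)$ returns a point of depth exactly $s$, which has probability zero by Lemma \ref{lem:run}. So the exploration and its free continuation can be coupled to agree until the next collision. This gives (i), and (ii) for $r=1$.

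At the $r$th collision at most $M_r+q$ requests are unfinished. In the free continuation each resumes from some point. By the last claim of Lemma \ref{lem:run}, the number of further steps it needs has bounded conditional moments. The conditional Minkowski inequality gives $\|M_{r+1}\|_p\le C(\|M_r\|_p+q)$, proving (ii).

Given the past, the $a$th step is a collision with probability at most $(a+q)/(N-1)$. A collision therefore occurs with probability at most $E\{M_1(M_1+q)\}/(N-1)$. Eight occur with probability at most
\[
P(M_8>N^{1/4})+(N^{1/4})^8\Big(\frac{N^{1/4}+q}{N-1}\Big)^8=O(N^{-4}),
\]
by (ii) with $p=16$.
\end{proof}

By a union bound, with probability $1-O(N^{-1})$ all explorations of at most three slots halt with fewer than eight collisions. Statements in probability may be proved on this event, which we call $\mathcal G$.

The next lemma extends the projection of Hoeffding (1948) to our dependent threads. Call a measurable function $H$ of $q\le3$ finite threads \emph{tame} if it is bounded by a polynomial in their lengths. Let $U_N(H)$ be its average over ordered $q$-tuples of distinct slots. The symbols $E_0$ and $\|\cdot\|_4$ refer to independent exact threads. Let $H_a(\xi)$ be the $E_0$-mean of $H-E_0H$ with the $a$th argument fixed at $\xi$.

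\begin{lemma}
For tame $H$ we have $U_N(H)=E_0H+O_p(N^{-1/2})$ and, more precisely,
\begin{equation}
U_N(H)=E_0H+\frac1N\sum_{i=1}^N\sum_{a=1}^qH_a(\xi_i)+o_p(N^{-1/2}).
\label{eq:proj}
\end{equation}
Both statements remain true if tuples with repeated slots are included. They also remain true if the terms in which two threads coincide or share a depth are altered, subject to a polynomial bound in the lengths.
\label{lem:proj}
\end{lemma}

\begin{proof}
For a tuple $\bi$, run its exploration until it ends or first collides. Let $\cL_\bi$ be the set of slots in $\bi$ or read as labels. Set $X_\bi=H(\xi_\bi)$ if there is no collision and $X_\bi=0$ otherwise.

By Lemma \ref{lem:explore} and H\"older's inequality, $EX_\bi=E_0H+O(N^{-3/4})$. On $\mathcal G$ the threads of $\bi$ have length at most $M_8+1$, so in the same way the tuples with a collision contribute $O_p(N^{-3/4})$ to $U_N(H)$. Without a collision the threads almost surely share no depth, so this bound also covers the altered terms with distinct slots.

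We now bound the covariance of $X_\bi$ and $X_\bk$. An exploration stopped at its first collision makes a bounded expected number of steps. Hence, for a fixed set of slots $\cL$,
\[
P(\cL_\bk\cap\cL\ne\emptyset)\le\psi_\bk(\cL):=\I(\bk\cap\cL\ne\emptyset)+C|\cL|/N .
\]
Obtain $\omega'$ from $\omega$ by replacing the inputs of the slots in $\cL_\bi$ with independent copies. The exploration of $\bi$ reads no other inputs, so $\omega'$ has the law of $\omega$ and is independent of $(X_\bi,\cL_\bi)$. Let $X'_\bk$ be computed from $\omega'$. The event $F$ that the exploration of $\bk$ meets $\cL_\bi$ is the same under $\omega$ and $\omega'$, and outside it $X_\bk=X'_\bk$. Therefore
\begin{align*}
|\mathrm{Cov}(X_\bi,X_\bk)|=|E\{X_\bi(X_\bk-X'_\bk)\I_F\}|
&\le E\{(X_\bi^2+\tfrac12X_\bk^2+\tfrac12X_\bk'^2)\I_F\}\\
&\le E\{X_\bi^2\psi_\bk(\cL_\bi)\}+E\{X_\bk^2\psi_\bi(\cL_\bk)\}.
\end{align*}
The terms in $X_\bi^2$ and $X_\bk'^2$ are bounded using the independence just noted, and the term in $X_\bk^2$ by exchanging $\bi$ and $\bk$.

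We have $\sum_\bk\psi_\bk(\cL)\le CN^{q-1}|\cL|$. Lemma \ref{lem:explore} and the Cauchy--Schwarz inequality give $E(X_\bi^2|\cL_\bi|)\le C\|H\|_4^2$. Summing the covariances,
\begin{equation}
U_N(H)=E_0H+\Delta_N(H)+O_p(N^{-3/4}),\qquad E\Delta_N(H)^2\le C\|H\|_4^2/N,
\label{eq:varbound}
\end{equation}
where $C$ does not depend on $H$. This proves the first statement. It also shows that the average of any power of the thread lengths is $O_p(1)$, so tuples with repeated slots contribute $O_p(N^{-1})$.

Finally, let $\mathcal RH=H-E_0H-\sum_aH_a$, with $H_a$ evaluated at the $a$th argument. Statement (\ref{eq:proj}) says that $U_N(\mathcal RH)=o_p(N^{-1/2})$. If $H$ is a product of bounded functions of single threads, $U_N(H)$ is the product of their averages up to $O(N^{-1})$, and the claim follows from the first statement. Finite sums $H'$ of such products are dense in $L^4$. The linear map $\mathcal R$ is bounded on $L^4$ and preserves tameness, so applying (\ref{eq:varbound}) to $\mathcal R(H-H')$ completes the proof.
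\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:cons}.}
The claim on $J(T)$ is Lemma \ref{lem:proj} with $H(\xi)=|\cD(\xi)|$.

Let $r(x)=j$ for the $j$th removed point and $r(x)=J(T)$ for the final live points, and put $d(x)=r(x)/N-\bt(x)$. Since $w_j=e^{-j/N}/N+O(N^{-2})$, Taylor's formula gives
\begin{equation}
\hat Z_T(G)=\frac1N\sum_xe^{-\bt(x)}G(x)\{1-d(x)\}+O\Big(\frac1N\sum_xd(x)^2\Big)+O_p(N^{-1}),
\label{eq:taylor}
\end{equation}
where $x$ ranges over the points of all threads. Let $D_x(\xi)=\#\{s\in\cD(\xi):s<\bt(x)\}-\bt(x)$, so that $E_0D_x=0$ for every $x$. Up to the alterations allowed in Lemma \ref{lem:proj}, $d(x)=N^{-1}\sum_kD_x(\xi_k)$.

The quadratic term in (\ref{eq:taylor}) is thus an average of the kernel $\sum_{x\in\xi}D_x(\xi')D_x(\xi'')$. Its mean and its three projections vanish, so this term is $o_p(N^{-1/2})$.

The term linear in $d$ has kernel $\sum_{x\in\xi}e^{-\bt(x)}G(x)D_x(\xi')$, whose mean and first projection vanish. Write $\Gamma(s)=\pi(G\,\I_{A_s})$. By (\ref{eq:mean}) the second projection is $\int G(x)D_x(\xi')\pi(dx)=\sum_{s\in\cD(\xi')}\Gamma(s)-\int_0^T\Gamma(s)ds$. Altogether,
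\begin{align}
\hat Z_T(G)-\pi(G)&=\frac1N\sum_{i=1}^N\Psi(\xi_i)+o_p(N^{-1/2}),\label{eq:linear}\\
\Psi(\xi)&=\sum_{x\in\xi}e^{-\bt(x)}G(x)-\Gamma(0)-\sum_{s\in\cD(\xi)}\Gamma(s)+\int_0^T\Gamma(s)\,ds .\nonumber
\end{align}
As $\Psi$ is tame and $E_0\Psi=0$, Part (i) follows.

For Part (ii), assume $|G|\le1$. One iteration changes $\hat Z^{(n)}(G)$ by at most $4/N$, and $|\hat Z^{(n)}(G)-\hat Z_T(G)|\le2e^{-J(T)/N}$ for $n\ge J(T)$. Applying Part (i) at the depths $0,\delta,2\delta,\ldots,T$ bounds the supremum by $4\delta+2e^{-T}+o_p(1)$. Let $\delta\to0$ and $T\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:clt}}

Integrating (\ref{eq:volterra}) over $A_t$ and using $\pi_sK_s=\pi_s$ gives
\[
e^{-t}\pi_t(f_t)=\pi(e^{-\bt}G\,\I_{A_t})+\int_t^Te^{-s}\pi_s(f_s)\,ds .
\]
By Fubini's theorem $\Gamma(t)$ solves the same equation, so $\pi_t(f_t)=\Gamma(t)$ by Gronwall's lemma. Put $\varphi_t=f_t-\Gamma(t)$ and $g_t=K_t\varphi_t$. Both are uniformly bounded and have mean zero under $\pi_t$.

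For a point $x$ in a thread, let $b(x)$ be the depth of its predecessor, or 0 if it is the initial point. The intervals $(b(x),\bt(x)]$ partition $(0,T]$, and $\xi(s)=x$ on the interval of $x$. Summing (\ref{eq:volterra}) along the thread gives
\begin{equation}
\sum_{x\in\xi}\varphi_{b(x)}(x)=\Psi(\xi)+\int_0^Tg_s(\xi(s))\,ds .
\label{eq:path}
\end{equation}
Let $z_j$ be the point created at iteration $j$, and $\bar g_j$ the average of $g_{t_j}$ over the $N-1$ possible parents. Then $\bar g_j$ is the conditional mean of $\varphi_{t_j}(z_j)$ given the past, so
\[
\mathcal M=\sum_{x\ \mathrm{initial}}\varphi_0(x)+\sum_{j}\I(t_j<T)\{\varphi_{t_j}(z_j)-\bar g_j\}
\]
is a sum of bounded martingale differences. We may stop it at $j=\lceil N(T+1)\rceil$, which changes it with probability tending to zero. Summing (\ref{eq:path}) over the slots,
\[
\sum_{i}\Psi(\xi_i)=\mathcal M+N\,U_N(H),\qquad
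H(\xi,\xi')=\sum_{s\in\cD(\xi)}g_s(\xi'(s))-\int_0^Tg_s(\xi'(s))\,ds,
\]
up to alterations for shared depths. For fixed $\xi$ the $E_0$-mean of $H$ is zero, because $\pi_s(g_s)=0$ for every $s$. For fixed $\xi'$ it is zero because $\cD(\xi)$ has unit intensity. Lemma \ref{lem:proj} gives $N\,U_N(H)=o_p(\sqrt N)$.

The conditional variances of the terms of $\mathcal M/\sqrt N$ add up to $\pi(\varphi_0^2)+U_N(H')-N^{-1}\sum_{j\le J(T)}\bar g_j^2$, where $H'(\xi,\xi')=\sum_{s\in\cD(\xi)}K_s(\varphi_s^2)(\xi'(s))$, with the same proviso. By Lemma \ref{lem:proj} and invariance, $U_N(H')$ converges in probability to $\int_0^T\pi_s(\varphi_s^2)ds$. The last term is an average of the kernel $\sum_{s\in\cD(\xi)}g_s(\xi'(s))g_s(\xi''(s))$, which has mean zero, so it is $o_p(1)$.

A martingale difference array whose terms are uniformly $O(N^{-1/2})$, and whose conditional variances sum in probability to a constant, has a centered Normal limit with that variance (Hall and Heyde 1980, Corollary 3.1). The result follows from (\ref{eq:linear}). \qed

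\subsection{Proof of Corollary \ref{cor:cr}}

Let $n=\lceil NT\rceil$. Proposition \ref{prop:cons}(i), applied at $T$ and at nearby depths, gives $n-J(T)=O_p(\sqrt N)$ and $t_n\stackrel{P}{\to}T$. The points removed between iterations $n$ and $J(T)$ have depths between $t_n$ and $T$. Hence
\[
\Big|\sum_{j\le n}w_jL(x_j)+e^{-n/N}\ell(T)-\hat Z_T(L_T)\Big|\le\frac{|n-J(T)|}{N}\,|\ell(t_n)-\ell(T)|=o_p(N^{-1/2}).
\]
Since $\pi(L_T)=\pi(L\,\I(\tau<T))+e^{-T}\ell(T)$, Part (i) follows from Proposition \ref{prop:clt}. For Part (ii), apply that proposition to $G=L(\phi-\bar\phi)$ and use $\hat Z_T(L)\stackrel{P}{\to}Z$. \qed

\subsection{Proof of Proposition \ref{prop:var}}

Write $V_t=\pi_t(\varphi_t^2)$ and $\chi_t=\pi_t(\varphi_tK_t\varphi_t)$. By (\ref{eq:volterra}), $t\mapsto f_t(x)$ is absolutely continuous with derivative $-K_tf_t(x)$, so
\[
f_t(x)^2=e^{-2\bt(x)}G(x)^2+2\int_t^{\bt(x)}f_s(x)K_sf_s(x)\,ds .
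\]
Integrating over $A_t$,
\[
e^{-t}\{V_t+\Gamma(t)^2\}=\pi(e^{-2\bt}G^2\I_{A_t})+2\int_t^Te^{-s}\{\chi_s+\Gamma(s)^2\}\,ds .
\]
Under exact moves $\chi_s=0$ and $\Gamma$ is unchanged. Let $V_t^0$ be the value of $V_t$ in that case. Subtracting,
\begin{equation}
V_t=V_t^0+2\int_t^Te^{t-s}\chi_s\,ds .
\label{eq:V}
\end{equation}
In $\sigma^2(G)=V_0+\int_0^TV_t\,dt$ the coefficient of $2\chi_s$ is $e^{-s}+\int_0^se^{t-s}dt=1$, which proves (i). Under the condition in (ii), $\int_0^T\chi_s\,ds\le\rho\int_0^TV_s\,ds\le\rho\,\sigma^2(G)$, and (ii) follows from (i).

In (iii), exact moves give $f_t=\I(\tau\ge T)+\bt-t$, whose variance under $\pi_t$ is $V_t^0=1-e^{-(T-t)}$. Hence $\sigma_0^2(G)=T$. For the moves (\ref{eq:lazy}) we have $\chi_s=\rho V_s$. By (\ref{eq:V}), $v(u)=V_{T-u}$ solves $v'=1-(1-2\rho)v$ with $v(0)=0$. Evaluating $v(T)+\int_0^Tv(u)du$ gives the formulas. \qed

\subsection{Proof of Proposition \ref{prop:finite}}

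We round the truncation points to a grid and discard a small set of transitions, after which the genealogy can be integrated out one point at a time. Set
\[
n=\lceil NT/\epsilon\rceil,\qquad R=n/\epsilon,\qquad 1/\delta=\lceil R(m+N)\rceil .
\]
The \emph{shells} are the sets $A_{u-\delta}\setminus A_u$ for $u\in\{\delta,2\delta,\ldots,T\}$. The \emph{cells} are the intersections of a shell, or of $A_T$, with a set of the given partition. There are $b=\kappa(T/\delta+1)$ cells. From $N\le R$ and $2T\le R$ we get $1/\delta\le4mR^2$ and $b\le4\kappa mR^3$. As $R\le2NT/\epsilon^2$, condition (\ref{eq:alpha}) gives
\begin{equation}
\alpha R^3b^2\le16\kappa^2m^2\alpha R^9\le 2^{13}\epsilon^2(NT)^{-11}\le1 .
\label{eq:small}
\end{equation}
A cell $B\subset A_u$ is \emph{heavy at $u$} if $\pi_u(B)\ge1/(Rb)$, and light otherwise. The light cells have total $\pi_u$-mass at most $1/R$. A heavy cell remains heavy at any larger $u$ for which $B\subset A_u$.

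\medskip\noindent\emph{Step 1: trimming the moves.}
Fix a grid value $u$. Let $\underline K_u$ be the sub-Markov kernel on $A_u$ given by $m$ steps of $P_{u-\delta}$, killed on leaving $A_u$. Since the family is nested,
\begin{equation}
\underline K_u(x,\cdot)\le K_s(x,\cdot)\qquad\text{for }x\in A_u,\ u-\delta\le s\le u .
\label{eq:minor}
\end{equation}
We have $\pi_u\le e^\delta\pi_{u-\delta}$, and $P_{u-\delta}$ preserves $\pi_{u-\delta}$. Starting from $\pi_u$, the killing probability is thus at most $m(e^\delta-1)\le2/R$.

For a heavy cell $B$, let $k_B$ be the density of $\int_B\pi_u(dx)K_u(x,\cdot)$ with respect to $\pi_u$, which exists by invariance. Consider the sets
\[
E_B=\{x:K_u(x,B)>(1+1/R)\pi_u(B)\},\qquad E'_B=\{y:k_B(y)>(1+1/R)\pi_u(B)\}.
\]
Apply the definition of $\alpha$ to the pairs $(E_B,B)$ and $(B,E_B')$. It shows that each of these sets has $\pi_u$-mass at most $\alpha R/\pi_u(B)\le\alpha R^2b$. By (\ref{eq:small}), their unions $E$ and $E'$ over the heavy cells each have mass at most $1/R$.

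Obtain $\tilde K_u$ from $\underline K_u$ by killing all transitions that start in $E$, end in $E'$ or end in a light cell. Since $\tilde K_u\le\underline K_u\le K_u$ and $\pi_uK_u=\pi_u$,
\begin{align}
\tilde K_u(x,B)&\le(1+1/R)\,\pi_u(B)&&\text{for all $x\in A_u$ and all cells }B,\label{eq:fw}\\
\int\pi(dx\mid B)\,\tilde K_u(x,\cdot)&\le(1+1/R)\,\pi_u&&\text{for all cells $B$ heavy at }u,\label{eq:bw}\\
\int\pi_u(dx)\{1-\tilde K_u(x,A_u)\}&\le5/R .\label{eq:loss}
\end{align}

\medskip\noindent\emph{Step 2: two auxiliary processes.}
The \emph{trimmed process} follows Algorithm 1 until all live points lie in $A_T$, at which time we call it complete, with the following changes. It is killed if an initial point lies in a cell that is light at 0, if the lowest occupied shell contains two or more live points, or if it is not complete after $n$ iterations. When the removed point lies in $A_{u-\delta}\setminus A_u$, the new point is drawn with $\tilde K_u$, which may also kill the process. By (\ref{eq:minor}), the law of its complete trajectories is dominated by the law of Algorithm 1.

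The \emph{reference process} is defined in the same way, except that it is not killed for light initial cells and it draws from $\pi_u$ instead of $\tilde K_u(x,\cdot)$.

Let $u_j$ be the grid value used at iteration $j$, with $u_0=0$. In the reference process, condition on survival and on the removed points and their slots. By induction, the $N-1$ possible parents at iteration $j$ are then independent with law $\pi_{u_j}$, and so are the $N$ live points after that iteration. This has two consequences.

First, the gap between the two smallest depths is exponential with rate $N-1$. Two live points therefore share the lowest shell within $n$ iterations with probability at most $nN\delta\le\epsilon$. Second, each removed depth exceeds the previous grid value by a fresh exponential variable with rate $N$. More than $n$ iterations are therefore needed with probability at most $P(\mathrm{Poisson}(NT)>n)\le\epsilon$.

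\medskip\noindent\emph{Step 3: domination.}
The \emph{record} $\mathbf r$ after $j\le n$ iterations lists the cell of every point created and the parent of every non-initial point. It determines which points were removed, and the values $u_1,\ldots,u_j$. Write $\tilde P$ and $\bar P$ for the laws of the trimmed and reference processes, restricted to survival through these iterations. We claim that, for any point $v$ of the record, with position $X_v$ and cell $B_v$,
\begin{equation}
\tilde P(\mathbf r,\,X_v\in dx)\le(1+1/R)^j\,\bar P(\mathbf r)\,\pi(dx\mid B_v)\le e^{\epsilon}\,\bar P(\mathbf r,\,X_v\in dx).
\label{eq:dom}
\end{equation}

Fix $\mathbf r$ with $\tilde P(\mathbf r)>0$. On this event the joint measure of the positions factorizes over the genealogical forest. Each initial point contributes $\pi$ restricted to its cell. Each other point contributes $(N-1)^{-1}\tilde K_u(\text{parent},\cdot)$ restricted to its cell, where $u$ is fixed by $\mathbf r$.

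Integrate out, from the youngest to the oldest, all points other than $v$ and its ancestors. Each has no remaining children when its turn comes. An initial point with cell $B$ yields $\pi(B)$. By (\ref{eq:fw}), any other point yields at most $(1+1/R)\pi_u(B)/(N-1)$, whatever the position of its parent.

Only the ancestral line of $v$ is left, and we follow it from the oldest point, which has measure $\pi(B)\pi(\cdot\mid B)$. Suppose that a point on the line has measure at most $c\,\pi(\cdot\mid B)$, and that its child on the line is created at $u$ in the cell $B'$. The cell $B$ was heavy when the point was created and lies in $A_u$, so it is heavy at $u$. By (\ref{eq:bw}), the child has measure at most
\[
c\,\frac{(1+1/R)\,\pi_u(B')}{N-1}\,\pi(\cdot\mid B').
\]

The factors collected multiply to $(1+1/R)^j\bar P(\mathbf r)$, which proves the first inequality in (\ref{eq:dom}). The second holds because $j/R\le\epsilon$ and, in the reference process, $X_v$ has law $\pi(\cdot\mid B_v)$ given the record.

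\medskip\noindent\emph{Step 4: the coupling.}
We bound the probability that the trimmed process is killed. Light initial cells contribute at most $N/R\le\epsilon$. Shared shells and excess iterations are determined by the record, so by (\ref{eq:dom}) and Step 2 they contribute at most $2e^\epsilon\epsilon$. For the killing by $\tilde K_{u_j}$, apply (\ref{eq:dom}) to the record before iteration $j$, with $v$ the chosen parent. In the reference process that parent has law $\pi_{u_j}$ given $u_j$, so (\ref{eq:loss}) bounds the contribution by $5e^\epsilon/R$ per iteration. The total is at most $\epsilon+7e^\epsilon\epsilon\le15\epsilon$.

Let $\mu$ be the law of the complete record of the trimmed process. It has mass at least $1-15\epsilon$. It is dominated by the law of the record of Algorithm 1, and also by $e^\epsilon\bar P$.

Exact moves are nested, equal their own $m$th power and have $\alpha=0$. They therefore yield a measure $\mu^*$ with the corresponding properties, for the same $\bar P$. The minimum of $\mu$ and $\mu^*$ has mass at least $2(1-15\epsilon)-e^\epsilon\ge1-32\epsilon$.

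Hence the two algorithms can be coupled so that, with this probability, they have the same complete record and each shell holds at most one removed point. On that event $J$ and $J^*$ agree on the grid, they differ by at most one between grid values, and $x_j,x_j^*$ lie in the same cell. \qed

\subsection{Proof of Corollary \ref{cor:gap}}

The norm bound gives $\alpha\le e^{-\gamma m}$. Since $m\le(4/\gamma)e^{\gamma m/4}$,
\[
m^2\alpha\le16\gamma^{-2}e^{-\gamma m/2}\le16\gamma^{-2}\Big(\frac{\epsilon\gamma}{2NT}\Big)^{20},
\]
so (\ref{eq:alpha}) holds with $\kappa=1$. As $J^*$ is a Poisson process of rate $N$, Kolmogorov's inequality gives $\sup_{t\le T}|J^*(t)-Nt|\le\sqrt{NT/\epsilon}$ with probability at least $1-\epsilon$. On the intersection with the event in Proposition \ref{prop:finite}, the bound on $J(T)$ holds and
\[
\sup_{t\le T}|J(t)/N-t|\le\sqrt{T/(N\epsilon)}+1/N .
\]
Integrating over the truncation point in (\ref{eq:emp}) gives the result. \qed

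\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ashton, G., et al.\ (2022). Nested sampling for physical scientists. \emph{Nature Reviews Methods Primers} 2, 39.

C\'erou, F., Delyon, B., Guyader, A., and Rousset, M. (2019). On the asymptotic normality of adaptive multilevel splitting. \emph{SIAM/ASA Journal on Uncertainty Quantification} 7, 1--30.

C\'erou, F., and Guyader, A. (2016). Fluctuation analysis of adaptive multilevel splitting. \emph{Annals of Applied Probability} 26, 3319--3380.

Chopin, N., and Robert, C. P. (2010). Properties of nested sampling. \emph{Biometrika} 97, 741--755.

Damien, P., Wakefield, J., and Walker, S. (1999). Gibbs sampling for Bayesian non-conjugate and hierarchical models by using auxiliary variables. \emph{Journal of the Royal Statistical Society B} 61, 331--344.

Evans, M. (2007). Discussion of ``Nested sampling for Bayesian computations'' by J. Skilling. In \emph{Bayesian Statistics 8}. Oxford University Press.

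Freedman, D. A. (1965). Bernard Friedman's urn. \emph{Annals of Mathematical Statistics} 36, 956--970.

Graham, C., and M\'el\'eard, S. (1997). Stochastic particle approximations for generalized Boltzmann models and convergence estimates. \emph{Annals of Probability} 25, 115--132.

Guyader, A., Hengartner, N., and Matzner-L\o ber, E. (2011). Simulation and estimation of extreme quantiles and extreme probabilities. \emph{Applied Mathematics and Optimization} 64, 171--196.

Hall, P., and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Handley, W., Hobson, M., and Lasenby, A. (2015). PolyChord: next-generation nested sampling. \emph{Monthly Notices of the Royal Astronomical Society} 453, 4384--4398.

Higson, E., Handley, W., Hobson, M., and Lasenby, A. (2018). Sampling errors in nested sampling parameter estimation. \emph{Bayesian Analysis} 13, 873--896.

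Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} 19, 293--325.

Lawler, G. F., and Sokal, A. D. (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes. \emph{Transactions of the American Mathematical Society} 309, 557--580.

Lov\'asz, L., and Vempala, S. (2006). Hit-and-run from a corner. \emph{SIAM Journal on Computing} 35, 985--1005.

Marion, J., Mathews, J., and Schmidler, S. C. (2023). Finite-sample complexity of sequential Monte Carlo estimators. \emph{Annals of Statistics} 51, 1357--1375.

Murray, I., Adams, R. P., and MacKay, D. J. C. (2010). Elliptical slice sampling. In \emph{Proceedings of AISTATS}, 541--548.

Power, S., Rudolf, D., Sprungk, B., and Wang, A. Q. (2024). Weak Poincar\'e inequality comparisons for ideal and hybrid slice sampling. arXiv:2402.13678.

Rossell, D., and Telesca, D. (2014). Non-local priors for high-dimensional estimation. arXiv:1402.5107.

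Salomone, R., South, L. F., Drovandi, C., Kroese, D. P., and Johansen, A. M. (2025). Unbiased and consistent nested sampling via sequential Monte Carlo. \emph{Journal of the Royal Statistical Society B} 87.

Skilling, J. (2006). Nested sampling for general Bayesian computation. \emph{Bayesian Analysis} 1, 833--859.

Walter, C. (2017). Point process-based Monte Carlo estimation. \emph{Statistics and Computing} 27, 219--236.

Yallup, D., Kroupa, N., and Handley, W. (2026). Nested slice sampling: vectorized nested sampling for GPU-accelerated inference. arXiv:2601.23252.

\endgroup
\end{document}
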